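# The Query Complexity of Smooth Local Minima in Low Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many queries a deterministic algorithm needs to find an approximate local minimum (a second-order stationary point) of a smooth non-convex function on $\mathbb R^d$, for every fixed $d\ge2$. With a Lipschitz Hessian, the cubic-regularised Newton method uses $O(\epsilon^{-3/2})$ queries. This was known to be optimal when $d$ grows polynomially with $1/\epsilon$. We show that it is optimal already for $d=3$, while for $d=2$ the complexity is $\Theta(1/\epsilon)$.

We obtain tight bounds for every order of smoothness $p\ge2$, as well as the trade-off between queries and rounds of adaptivity from logarithmically many rounds upwards. The lower bound combines the random staircases and amortised analysis of Brânzei and Li with an adversary that lowers the function around past queries at all scales.

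## 1 Introduction

Global minimisation of a non-convex function is intractable in general, so algorithms usually aim for a local minimum. A small gradient is not enough for this purpose, since it also occurs at saddles and maxima. The standard target, due to Nesterov and Polyak [NP06], is a point $x$ with
$$|\nabla f(x)|\le\epsilon\qquad\text{and}\qquad\lambda_{\min}(\nabla^2f(x))\ge-\sqrt\epsilon .$$
When the Hessian is Lipschitz, their cubic-regularised Newton method finds such a point with $O(\epsilon^{-3/2})$ queries in any dimension. Carmon, Duchi, Hinder, and Sidford [CDHS20] proved a matching lower bound, using functions of $\mathrm{poly}(1/\epsilon)$ variables.

**Low dimension.** In a fixed dimension an algorithm has more options: it can query a whole surface and trap a solution on one side. For convex functions, cutting planes reduce the dependence on the accuracy to $\log(1/\epsilon)$. How much low dimension helps without convexity has been studied since Vavasis [Vav93].

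Hollender and Zampetakis [HZ23] solved the planar first-order problem. They asked what happens in fixed dimension $d\ge3$, and asked for the query and computational complexity of higher-order methods. For second-order stationary points, the computational question was answered in [KPK+24]. We answer the query question for deterministic algorithms on $\mathbb R^d$. Low dimension helps in the plane, and from dimension three onwards it saves only a constant factor.

**Example.** Suppose that three parameters of a model must be fitted, and each evaluation of the loss is an expensive simulation. Our results say that no deterministic method improves on the worst-case rate of cubic Newton. They also say that $P$ parallel simulators reduce the number of rounds by a factor of order $P^{3/4}$, and no more, until that number becomes logarithmic.

**Roadmap to the paper.** Sections 2 and 3 give the model and the theorems, and Section 4 covers earlier work. Section 5 outlines the proofs. The complete arguments are in Appendices A–D.

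## 2 Model

**Local minima.** Fix integers $d,p\ge2$. The input is a function $f:\mathbb R^d\to\mathbb R$ whose $p$-th derivative is $1$-Lipschitz, with $f(0)-\inf f\le1$. An *$\epsilon$-local minimum* is a point $x$ with
$$|\nabla f(x)|\le\epsilon\qquad\text{and}\qquad\lambda_{\min}(\nabla^2f(x))\ge-\epsilon^{(p-1)/p}.$$
The case $p=2$ is the setting of [NP06].

**Query complexity and rounds.** A query at $x$ returns $f(x)$ and the derivatives of order at most $p$ at $x$. A $k$-round algorithm submits $k$ batches of queries, each depending on the answers to earlier batches, and then outputs a point. The query complexity is the least worst-case total number of queries of a correct deterministic algorithm. Our lower bounds hold for every oracle whose answer depends only on an arbitrarily small neighbourhood of the query.

**Notation.** Constants $c,C>0$, including those hidden in asymptotic notation, depend only on $d$ and $p$ and may change between occurrences. We write $B(x,r)$ for the closed $\ell_\infty$ ball, and set
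$$M=\epsilon^{-(p+1)/p},\qquad \theta=\frac{p(d-1)}{p+1},\qquad\text{so that } M^\theta=\epsilon^{-(d-1)}.$$
Replacing $f(x)$ by $Mf(\epsilon^{1/p}x)$ gives the equivalent *normalised problem*. There the $p$-th derivative is $1$-Lipschitz, $f(0)-\inf f\le M$, and we seek a $1$-local minimum.

## 3 Our Results

**Theorem 1** (Local minima, fully adaptive). *Let $d,p\ge2$ be constant. The deterministic query complexity of finding an $\epsilon$-local minimum is*

- $\Theta(\epsilon^{-(p+1)/p})$ *when $d\ge3$;*
- $\Theta(1/\epsilon)$ *when $d=2$, where $O(\log(1/\epsilon))$ rounds suffice.*

Thus cubic Newton and its higher-order versions [CGT20] are optimal exactly when $d\ge3$.

**Theorem 2** (Local minima in rounds). *Let $d\ge3$ and $p\ge2$ be constant. There is a constant $C$ such that, for all $k\ge C\log(1/\epsilon)$, the deterministic query complexity of finding an $\epsilon$-local minimum in $k$ rounds is*
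$$\Theta\left(\epsilon^{-(p+1)/p}+\frac{\epsilon^{-(d-1)}}{k^{\theta-1}}\right).$$
*The lower bound holds for every $k\ge1$.*

Table 1 summarises the case of a Lipschitz Hessian.

| Dimension | Fully adaptive | $k\ge C\log(1/\epsilon)$ rounds |
|---|---|---|
| $d=2$ | $\Theta(\epsilon^{-1})$ (\*) | $\Theta(\epsilon^{-1})$ (\*) |
| $d=3$ | $\Theta(\epsilon^{-3/2})$ (\*) | $\Theta(\epsilon^{-3/2}+\epsilon^{-2}k^{-1/3})$ (\*) |
| fixed $d\ge4$ | $\Theta(\epsilon^{-3/2})$ (\*) | $\Theta(\epsilon^{-3/2}+\epsilon^{-(d-1)}k^{-(2d-5)/3})$ (\*) |
| $d\ge\mathrm{poly}(1/\epsilon)$ | $\Theta(\epsilon^{-3/2})$ [NP06, CDHS20] | |

*Table 1. Deterministic query complexity for $p=2$. Entries marked (\*) are proved here.*

## 4 Related Work

**Dimension-free bounds.** The rate $\epsilon^{-(p+1)/p}$ is attained by regularisation methods [NP06, CGT20]. The lower bound of [CDHS20] applies even to randomised algorithms and to first-order stationary points, but requires polynomial dimension. Cartis, Gould, and Toint [CGT10] gave low-dimensional examples on which particular methods are slow. To our knowledge, no lower bound matching this rate for all deterministic algorithms has been published in any fixed dimension.

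**Stationary points in low dimension.** For functions with a Lipschitz gradient, Vavasis [Vav93] proved a lower bound on the square by hiding a path. Bubeck and Mikulincer [BM20] nearly matched it by trapping the gradient flow. They also extended it to randomised algorithms, using unpredictable paths [BPP98]. Hollender and Zampetakis [HZ23] obtained $\Theta(1/\epsilon)$ on $\mathbb R^2$ and $O(\epsilon^{-(d-1)})$ on $\mathbb R^d$.

Under higher-order smoothness, Zhou, Sugiyama, and Suzuki [ZSS26] give trapping algorithms and first-order lower bounds for stationary points. Dimension one is treated in [CBS23, ZS26]. Our algorithm is a trapping method of this family, and our planar lower bound follows Vavasis's approach. The main contribution is the lower bound for $d\ge3$.

**Local search in rounds.** Llewellyn, Tovey, and Trick [LTT89] developed separator algorithms and adversaries for local search on graphs. Brânzei and Li [BL22] established trade-offs between rounds and queries on the grid. They hide the solution at the end of a random staircase and bound the number of rounds that lucky queries can save. Appendix C.3 adapts that argument. Zhou, Han, Takeda, and Sugiyama [ZHTS25] used the connection with grid local search to study first-order stationary points in constant and logarithmic numbers of rounds.

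**White box complexity.** Finding approximate stationary points on unrestricted domains is PLS-complete, both for the first-order notion [HZ23] and for the second-order notion [KPK+24].

## 5 Local Minima

### 5.1 Upper bound overview

Consider the normalised problem. Taylor expansion lets us learn $f$ on the boundary of a cube of radius $\rho$, up to an error of $c\rho$, with $O(\rho^\theta)$ queries in one round. Either we find a point that is lower by $c\rho$, or the cube contains a solution.

In the second case we repeatedly shrink the cube. Small quadratic penalties absorb the estimation errors, and an exact local minimum of the penalised function is an approximate local minimum of $f$.

### 5.2 Lower bound overview

**Why a hidden path is not enough.** The usual construction digs a descending valley along a staircase. By smoothness, a valley of depth $M$ has width at least of order $M^{1/(p+1)}$. An algorithm can follow it in steps of that size, so this construction yields at most $M^{p/(p+1)}=1/\epsilon$ in any dimension. To obtain $\Omega(M)$, the valley must have constant width where the algorithm is working, however deep it has become.

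**Floors.** We therefore lower the terrain in front of the current end of the valley. At distance about $L$ from the end we dig a wide *floor*, at height $O(L)$ above the end. A query answered on this floor only forces the future valley to stay about $L^{1/(p+1)}$ away.

The floors have holes around earlier queries, so earlier answers remain valid. We keep only the part of each floor that drains into the valley.

**Measuring the progress.** The whole staircase is sampled in advance. If a query would obstruct a future part of it, the adversary extends the valley past that part before answering. As in [BL22], we count the steps that the algorithm saves in this way.

Our staircase has steps of many lengths, with bounded average. They make its position $L$ steps ahead uncertain by about $L^{0.9}$. In dimension three, the expected saving of a query at this scale is of order
$$L\cdot\bigl(L^{1/(p+1)}/L^{0.9}\bigr)^2,$$
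which is summable over geometric scales when $p\ge2$.

**Smoothing.** The terrain is a minimum of simple convex functions, and taking a minimum creates no new local minima. It remains to round off the creases without creating approximate ones. Appendix B does this with bounds that are uniform over all scales.

## 6 Discussion

The adversary places its floors in response to the queries, so the lower bounds concern deterministic algorithms. The hard functions may have strict saddles, so the theorems do not determine the complexity of finding first-order stationary points. The exact trade-off for $k=o(\log(1/\epsilon))$ is also outside their scope.

## References

[BL22] S. Brânzei and J. Li. The query complexity of local search and Brouwer in rounds. COLT 2022. arXiv:2101.00061.

[BM20] S. Bubeck and D. Mikulincer. How to trap a gradient flow. COLT 2020.

[BPP98] I. Benjamini, R. Pemantle, and Y. Peres. Unpredictable paths and percolation. *Annals of Probability*, 1998.

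[CBS23] S. Chewi, S. Bubeck, and A. Salim. On the complexity of finding stationary points of smooth functions in one dimension. ALT 2023.

[CDHS20] Y. Carmon, J. Duchi, O. Hinder, and A. Sidford. Lower bounds for finding stationary points I. *Mathematical Programming*, 2020.

[CGT10] C. Cartis, N. Gould, and Ph. Toint. On the complexity of steepest descent, Newton's and regularized Newton's methods for nonconvex unconstrained optimization problems. *SIAM Journal on Optimization*, 2010.

[CGT20] C. Cartis, N. Gould, and Ph. Toint. A concise second-order complexity analysis for unconstrained optimization using high-order regularized models. *Optimization Methods and Software*, 2020.

[Dem12] J.-P. Demailly. *Complex Analytic and Differential Geometry*, Section I.5. 2012.

[HZ23] A. Hollender and M. Zampetakis. The computational complexity of finding stationary points in non-convex optimization. COLT 2023. arXiv:2310.09157.

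[KPK+24] A. Kontogiannis, V. Pollatos, S. Kanellopoulos, P. Mertikopoulos, A. Pagourtzis, and I. Panageas. The computational complexity of finding second-order stationary points. ICML 2024.

[LTT89] D. Llewellyn, C. Tovey, and M. Trick. Local optimization on graphs. *Discrete Applied Mathematics*, 1989.

[NP06] Yu. Nesterov and B. Polyak. Cubic regularization of Newton method and its global performance. *Mathematical Programming*, 2006.

[Vav93] S. Vavasis. Black-box complexity of local minimization. *SIAM Journal on Optimization*, 1993.

[ZHTS25] H. Zhou, A. Han, A. Takeda, and M. Sugiyama. The adaptive complexity of finding a stationary point. arXiv:2505.09045.

[ZS26] H. Zhou and T. Suzuki. On the complexity of finding stationary points of p-th order Hölder smooth functions in one dimension. arXiv:2610.16295.

[ZSS26] H. Zhou, M. Sugiyama, and T. Suzuki. Finding stationary points under higher-order smoothness: trapping algorithms and first-order lower bounds. arXiv:2610.02791.

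## Appendix A. Algorithm for Local Minima in Rounds

**Notation.** We solve the normalised problem. Let $r\ge1$ and $0<e\le r$, and let $X$ be a union of $O(1)$ closed $(d-1)$-dimensional rectangles of diameter $O(r)$.

To *estimate $f$ on $X$ with error $e$*, query an $e^{1/(p+1)}$-net of $X$. Let $\hat f(z)$ be $e$ plus the least value at $z$ of the Taylor polynomials from net points within distance $e^{1/(p+1)}$ of $z$. Then $f\le\hat f\le f+2e$ on $X$, and $\hat f$ is lower semicontinuous. This takes one round and $O((r/e^{1/(p+1)})^{d-1})$ queries.

Given a parameter $\rho\ge1$, set
$$\eta=\frac1{40\sqrt d},\qquad r_i=\rho2^{-i},\qquad e_i=\frac{\eta r_i}{(i+1)^2}.$$

**Algorithm 1.**

1. Set $x=0$ and query $U=f(0)$.
2. Estimate $f$ on $\partial B(x,r_0)$ with error $e_0$. If some $z$ has $\hat f(z)\le U-e_0$, set $(x,U)=(z,\hat f(z))$ and repeat this step. Otherwise set $\Omega=B(x,r_0)$ and $h(z)=3e_0|z-x|^2/r_0^2$.
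3. For $i=1,2,\dots$ while $r_i\ge1$:
   - Let $X$ consist of the points of $\Omega$ with some coordinate in $r_i\mathbb Z$. Estimate $f$ on $X$ with error $e_i$.
   - If $\min_X(\hat f+h)<U$, let $U$ be this minimum and $x$ a minimiser.
   - Intersect $\Omega$ with the smallest box that has vertices in $r_i\mathbb Z^d$ and contains $B(x,r_i)$. Add $3e_i|z-x|^2/r_i^2$ to $h(z)$.
4. Query a $\frac14$-net of $\Omega$. Output a point of $\Omega$ at which the Taylor polynomial from a nearest net point has gradient norm at most $3/4$ and least Hessian eigenvalue at least $-3/4$.

**Lemma 3.** *Algorithm 1 outputs a $1$-local minimum.*

*Proof.* After Step 2, and after each iteration of Step 3, we have
$$x\in\Omega,\qquad (f+h)(x)\le U,\qquad f+h>U\ \text{ on }\partial\Omega .$$
After Step 2 this follows from $f>U-3e_0$ on $\partial\Omega$. In Step 3, $U$ does not increase, and the new penalty is non-negative and vanishes at $x$. New boundary points lie in $X$. There $f+h\ge U-2e_i$ before the new penalty is added, and that penalty is at least $3e_i$. Hence the invariant is preserved.

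It follows that $f+h$ has a minimiser $z^*$ in the interior of the final $\Omega$. This box lies within $\ell_\infty$ distance $2r_i$ of the centre of the $i$-th penalty. Therefore, on $\Omega$,
$$|\nabla h|\le\sum_i\frac{12\sqrt d\,e_i}{r_i}\le\frac12,\qquad|\nabla^2h|\le\sum_i\frac{6e_i}{r_i^2}\le\frac12 .$$
So $|\nabla f(z^*)|\le1/2$ and $\lambda_{\min}(\nabla^2f(z^*))\ge-1/2$. The gradient and Hessian estimates in Step 4 have error at most $1/4$. Thus $z^*$ passes the test, and every point that passes is a solution. ∎

*Proof of the upper bounds of Theorems 1 and 2.* Since $U\ge\inf f$ in Step 2, that step is executed at most $M/(\eta\rho)+1$ times, with $O(\rho^\theta)$ queries each time. Step 3 uses
$$O\Bigl(\rho^\theta\sum_i2^{-i\theta}(i+1)^{2(d-1)/(p+1)}\Bigr)=O(\rho^\theta)$$
queries, and Step 4 uses $O(1)$. In total there are $O((M/\rho+1)\rho^\theta)$ queries in at most $M/(\eta\rho)+\log_2\rho+3$ rounds. For $d=2$ take $\rho=M$. For $d\ge3$ take $\rho=\max\{1,2M/(\eta k)\}$. ∎

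## Appendix B. Smoothing a Minimum

**Notation and definitions.** Let $\ell(x)=\sum_ix_i$. A *piece* $\alpha$ consists of a box $\prod_iI_{\alpha,i}$ and a function $A_\alpha$. There are three kinds.

- A *trail piece* has a bounded box and $A_\alpha=-\ell$. Its *tip* is the upper corner of the box.
- A *floor piece* has a bounded box and $A_\alpha=\ell+\text{const}$. Its *tip* is the lower corner.
- The *base* has box $\mathbb R^d$ and $A_\alpha(x)=1+\sum_i\sqrt{1+x_i^2}$.

For a small constant $\kappa\in(0,1/4]$, define
$$G_\alpha(x)=\sum_i\operatorname{dist}(x_i,I_{\alpha,i})^{p+1},\qquad r_\alpha=(1+G_\alpha)^{1/(p+1)},$$
$$y_\alpha=A_\alpha+1+G_\alpha,\qquad T_\alpha=\kappa(1+G_\alpha).$$
With derivatives of order $p+1$ taken in the weak sense,
$$|D^iy_\alpha|\le Cr_\alpha^{p+1-i},\qquad|D^iT_\alpha|\le C\kappa r_\alpha^{p+1-i}\qquad(1\le i\le p+1).\tag{1}$$

**Value function.** Let the $\xi_\alpha$ be independent, with density $\varphi(s)$ proportional to $(1-s^2)_+^{p-1}$. The value function of a finite family of pieces is
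$$f(x)=\Phi(y(x),T(x)),\qquad\text{where}\quad\Phi(y,T)=\mathbb E\min_\alpha\,(y_\alpha+T_\alpha\xi_\alpha).$$
This is a version of the regularised maximum of [Dem12], with widths that vary in space.

A piece $\alpha$ is *inactive* at $x$ if $y_\alpha-T_\alpha>y_\beta+T_\beta$ at $x$ for some $\beta$. Otherwise it is *active*. Deleting the pieces that are inactive at $x$ does not change $f$ near $x$. The family has *overlap* $K$ if at most $K$ pieces are active at each point. In this appendix constants may also depend on $K$, but not on $\kappa$ unless stated.

A piece is *regular* at $x$ if $\|\nabla y_\alpha(x)\|_\infty\ge1/2$. We always have $\|\nabla y_\alpha\|_\infty\ge(p+1)\max_i\operatorname{dist}(x_i,I_{\alpha,i})^p-1$, so a regular piece satisfies
$$cr_\alpha^p\le|\nabla y_\alpha|\le Cr_\alpha^p.\tag{2}$$
A point is *exposed* if some piece is active and not regular there.

**Lemma 4.** *Suppose a trail or floor piece $\alpha$ with tip $v$ is not regular at $x$. Then $x\in B(v,1)$. If the box of another piece $\beta$ contains $B(v,1)$, and $A_\beta\le A_\alpha$ on this ball, then $\alpha$ is inactive at $x$ for all small enough $\kappa$.*

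In the latter case we say that $\beta$ *covers* the tip of $\alpha$.

*Proof.* Each $x_i$ must lie beyond $v_i$, at a distance $\delta_i$ with $1/2<(p+1)\delta_i^p<3/2$. Thus $\delta_i<1$ and $G_\alpha(x)\ge c$. Since $G_\beta(x)=0$,
$$(y_\alpha-T_\alpha)-(y_\beta+T_\beta)\ge(1-\kappa)(1+c)-(1+\kappa)>0.\qquad∎$$

**Lemma 5.** *If the overlap is $K$, then $D^pf$ exists and is $\Lambda$-Lipschitz, where $\Lambda$ depends only on $d,p,K,\kappa$.*

*Proof.* Locally we may assume that there are at most $K$ pieces. Let $\psi_\alpha(z)=T_\alpha^{-1}\varphi((z-y_\alpha)/T_\alpha)$ be the density of $Z_\alpha=y_\alpha+T_\alpha\xi_\alpha$. Then
$$\partial_{y_\alpha}\Phi=\int\mathbf 1[z_\alpha=\min_\beta z_\beta]\prod_\beta\psi_\beta(z_\beta)\,dz .$$
The same formula gives $\partial_{T_\alpha}\Phi$ if $\varphi(s)$ is replaced by $s\varphi(s)$ in factor $\alpha$.

The function $\varphi^{(p-1)}$ has bounded variation. Hence the map $(y_\beta,T_\beta)\mapsto\psi_\beta\in L^1$ has $i$-th derivative of norm $O(T_\beta^{-i})$ for $i\le p-1$, and the last of these derivatives is locally $O(T_\beta^{-p})$-Lipschitz. The same holds with $s\varphi(s)$.

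So $\Phi$ has a locally Lipschitz $p$-th derivative. A derivative of order $m\le p+1$, in variables belonging to pieces $\alpha_1,\dots,\alpha_m$, is bounded by $C\prod_{j\ge2}T_{\alpha_j}^{-1}$. We may order the pieces so that $r_{\alpha_1}$ is smallest.

Now apply the chain rule, which at order $p+1$ is justified by mollifying $\Phi$. By (1), each of the boundedly many terms of $D^{p+1}f$ is at most
$$C_\kappa\,r_{\alpha_1}^{p+1-i_1}\prod_{j\ge2}r_{\alpha_j}^{-i_j}\le C_\kappa,\qquad\text{where }i_1+\dots+i_m=p+1.\qquad∎$$

**Lemma 6.** *If the overlap is $K$ and $\kappa$ is small enough, then every point that is not exposed satisfies $|\nabla f|\ge c$ or $\lambda_{\min}(\nabla^2f)\le-1$.*

*Proof.* Fix such a point and keep only the active pieces. All of them satisfy (2). Put
$$\pi_\alpha=\Pr[Z_\alpha=\min_\beta Z_\beta],\qquad\mu_\alpha=\pi_\alpha r_\alpha^p,\qquad\mu=\max_\alpha\mu_\alpha .$$
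Let $o$ be a piece with the least value of $y$. The symmetry of $\varphi$ gives $\pi_o\ge2^{-K}$, so
$$\mu\ge cr_o^p\ge c.\tag{3}$$
Also, by (1),
$$\nabla f=\sum_\alpha\pi_\alpha\nabla y_\alpha+O(\kappa\mu).$$

Call $\alpha$ *aligned* if $|\nabla y_\alpha-\nabla y_o|\le|\nabla y_\alpha|/2$. The gradient of an aligned piece has component at least $|\nabla y_\alpha|/2$ in the direction of $\nabla y_o$.

Let $c_1<1$ be a small constant. Suppose every non-aligned piece has $\mu_\alpha<c_1\mu$. Then the piece attaining $\mu$ is aligned, and the component of $\nabla f$ in the direction of $\nabla y_o$ is at least $(c-Cc_1-C\kappa)\mu$. By (3), this gives the first alternative.

We may therefore fix a non-aligned piece $\alpha$ with $\mu_\alpha\ge c_1\mu$. We will show that the Laplacian $\Delta f$ is at most $-d$.

*Step 1: a formula for the Laplacian.* Let $S_\beta(z)=\Pr[Z_\beta>z]$. For $z_0$ below all the supports, $\Phi=z_0+\int_{z_0}^\infty\prod_\beta S_\beta\,dz$. Move $(y,T)$ along a line with velocity $(\dot y,\dot T)$, and put $v_\beta(z)=\dot y_\beta+\dot T_\beta(z-y_\beta)/T_\beta$. Direct differentiation gives
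$$\dot S_\beta=\psi_\beta v_\beta,\qquad\ddot S_\beta=-\partial_z(\psi_\beta v_\beta^2).$$
Integrating by parts,
$$\ddot\Phi=-\sum_{\{\beta,\beta'\}}\int\psi_\beta\psi_{\beta'}(v_\beta-v_{\beta'})^2\prod_{\nu\ne\beta,\beta'}S_\nu\,dz .$$

Apply this in each coordinate direction of $x$, and keep only the pair $\{o,\alpha\}$. Since $\alpha$ is not aligned,
$$|\nabla y_\alpha|+|\nabla y_o|\le5|\nabla y_\alpha-\nabla y_o|.$$
Hence, by (1) and (2), for all $s,s'\in[-1,1]$ and small $\kappa$,
$$|\nabla y_\alpha+s\nabla T_\alpha-\nabla y_o-s'\nabla T_o|\ge(1-C\kappa)|\nabla y_\alpha-\nabla y_o|\ge cr_\alpha^p .$$
The terms of the chain rule that involve first derivatives of $\Phi$ contribute at most $C\sum_\beta\pi_\beta r_\beta^{p-1}\le C\mu^{1-1/p}$. Therefore
$$\Delta f\le C\mu^{1-1/p}-cr_\alpha^{2p}W,\qquad\text{where}\quad W=\int\psi_o\psi_\alpha\prod_{\nu\ne o,\alpha}S_\nu\,dz.\tag{4}$$

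*Step 2: a lower bound on $W$.* We claim that
$$W\ge c\min\{\pi_\alpha^{1-1/p}/T_\alpha,\ \pi_\alpha/T_o\}.\tag{5}$$
We have $\pi_\alpha=\int\psi_\alpha S_o\prod_{\nu\ne o,\alpha}S_\nu\,dz$. For $z\ge y_o$ the density $\psi_o$ is non-increasing and vanishes beyond $y_o+T_o$, so $S_o\le T_o\psi_o$. If at least half of $\pi_\alpha$ comes from this range, then $W\ge\pi_\alpha/(2T_o)$.

Otherwise $\Pr[Z_\alpha\le y_o]\ge\pi_\alpha/2$. Then $s=(y_o-y_\alpha+T_\alpha)/T_\alpha$ lies in $(0,1]$, and $\pi_\alpha\le Cs^p$. On the interval of length $\frac12\min\{T_o,sT_\alpha\}$ ending at $y_o$, we have
$$\psi_o\ge c/T_o,\qquad\psi_\alpha\ge cs^{p-1}/T_\alpha,\qquad S_\nu\ge1/2 .$$
Thus $W\ge c\min\{s^{p-1}/T_\alpha,\ s^p/T_o\}$, which proves (5).

*Step 3: conclusion.* Recall that $T_\beta=\kappa r_\beta^{p+1}$, and note that $\pi_\alpha r_\alpha^{2p}\ge\mu_\alpha^2$. By (5) and (3),
$$r_\alpha^{2p}W\ge\frac c\kappa\min\Bigl\{\mu_\alpha^{1-1/p},\ \frac{\mu_\alpha^2}{r_o^{p+1}}\Bigr\}\ge\frac c\kappa\,\mu^{1-1/p}.$$
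For small $\kappa$, (3) and (4) now give $\Delta f\le-d$. ∎

We fix $\kappa$ so that Lemmas 4 and 6 hold.

**Corollary 7.** *An algorithm for the normalised problem yields one with the same numbers of queries and rounds that finds an exposed point of every family with overlap $K$ and $f(0)-\inf f\le cM$.*

*Proof.* Run the algorithm on $F(x)=f(\delta x)/(\Lambda\delta^{p+1})$, whose $p$-th derivative is $1$-Lipschitz. Gradients are multiplied by $1/(\Lambda\delta^p)$ and Hessians by $1/(\Lambda\delta^{p-1})$. Since $p\ge2$, for a small constant $\delta$ Lemma 6 shows that $\delta x$ is exposed whenever $x$ is a $1$-local minimum of $F$. ∎

## Appendix C. Lower Bound in Dimension at Least Three

### C.1 Notation and Definitions

Let $b=7^{p+1}$. Given $\rho\ge1$ and an integer $J\ge1$, set
$$g_j=\rho b^{0.9j},\qquad w_j=C_0(\rho b^j)^{1/(p+1)},$$
so that $w_{j+1}=7w_j$. The large constant $C_0$ is fixed in Lemma 9. We then require $\rho$ to exceed a constant large enough that
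$$g_j\ge11w_{j+2}\qquad\text{for all }j\ge0.\tag{6}$$

**Blocks.** A block of level $0$ is a single time, called a *stop*. A block of level $j\ge1$ is a closed time interval made of $b+1$ *gaps* of length $g_j$, alternating with $b$ blocks of level $j-1$. These gaps have level $j$, and the block is the *parent* of the $b$ smaller blocks. Its length is
$$L_j=bL_{j-1}+(b+1)g_j\le C\rho b^j .$$
We use one top block $[0,L_J]$. It has $N=b^J$ stops $t_1<\dots<t_N$. For a stop index $s$ and a time $u$, let $j(s,u)$ be the least $j\ge1$ such that one block of level $j$ contains both $t_s$ and $u$.

**Staircase structure.** The staircase $\gamma:[0,L_J]\to\mathbb R^d$ starts at $0$ and has constant velocity on each gap. These velocities are independent and uniform in the $(d-1)$-dimensional polytope
$$\{v\in[1,2]^d:\ \ell(v)=3d/2\}.$$
Put $\tau(x)=2\ell(x)/(3d)$, so that $\tau(\gamma(u))=u$.

**Trail and floors.** Every piece will have a *scale* $w$. Its *halo* is the closed $\ell_\infty$ neighbourhood of radius $w$ of its box.

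Divide each gap of level $j$ into equal intervals of length between $w_j$ and $2w_j$. An interval $[u,u']$ gives a trail piece of scale $w_j$ with box $\prod_i[\gamma_i(u)-2,\gamma_i(u')]$. Its halo lies in $B(\gamma(u'),7w_j)$.

The *floor* of the top block is the base, with scale $w_{J+1}$. Now consider a block $I=[\sigma,\sigma+L_j]$ with $1\le j<J$, and put $w=w_{j+1}$. Its *candidate cubes* are the cubes $z+[0,6w]^d$ with $z\in\gamma(\sigma)+w\mathbb Z^d$ and $\tau(z)\le\sigma+L_j$. A candidate is *free* if its halo of radius $w$

- lies in a single box of the parent's floor, and
- contains no query answered so far.

The floor of $I$ consists of the cubes reachable from $z=\gamma(\sigma)$ through free cubes, by steps in $\{w,2w\}^d$. Each such cube is a floor piece of scale $w$, with
$$A_I(x)=\ell(x)-2\ell(\gamma(\sigma))+2d .$$

**The adversary.** The adversary keeps a stop index $s$, called the *head*, which is initially $1$. The current family consists of the trail pieces up to time $t_s$ and the floors of all blocks of positive level that start before $t_s$. Floors are built in order of starting time and are never changed.

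A query $x$ submitted at head $s$ *hits* a time $u\ge t_{s+1}$ if
$$\|x-\gamma(u)\|_\infty\le7w_{j(s,u)} .$$
On receiving a batch, the adversary does the following.

1. It moves the head to the least $s'>s$ such that $t_{s'}$ exceeds every time hit by the batch. If there is no such stop, it *resigns*, and we put $s'=N+1$.
2. It builds the missing pieces for head $s'$.
3. It answers the batch using the value function of the current family.

Since $j(s',u)\le j(s,u)$ for $u\ge t_{s'}$, every query $x$ answered at head $s'$ satisfies
$$\|x-\gamma(u)\|_\infty>7w_{j(s',u)}\qquad\text{for all }u\ge t_{s'}.\tag{7}$$

### C.2 Validity of the Answers

A *support* of a piece of scale $w$ is a floor piece or the base, of scale $7w$ or $49w$, whose box contains the halo of the given piece. The block of the support must also contain the gap or block of the given piece.

**Lemma 8.** *The following hold throughout the run.*

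1. *Once built, the floor of $I=[\sigma,\sigma+L_j]$, for $1\le j<J$, contains the cube with corner $\gamma(\sigma)$. For each $u\in I$ with $u\ge\sigma+w_{j+1}$, one of its boxes contains $B(\gamma(u),w_{j+1})$.*
2. *Every piece other than the base has a support.*
3. *When a piece is built, its halo contains no previously answered query.*

*Proof.* We prove part 1 by downward induction on $j$. Let $w=w_{j+1}$. For $0\le n\le L_j/w$, let $z_n$ be $\gamma(\sigma+nw)$ rounded down to the lattice $\gamma(\sigma)+w\mathbb Z^d$. Then $z_{n+1}-z_n\in\{w,2w\}^d$. The cube at $z_n$ is a candidate, and its halo lies in $B(\gamma(\sigma+nw),7w)$.

The radius of this ball is $w_{j+2}$, and $I$ starts at least $g_{j+1}\ge w_{j+2}$ after its parent. So the ball lies in a box of the parent's floor, either by induction or because that floor is the base.

Each earlier query was answered at a head $s'$ with $t_{s'}<\sigma$. Hence $j(s',\sigma+nw)\ge j+1$, and by (7) the query is outside the ball. All the cubes at the points $z_n$ are therefore free, and belong to the floor.

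For $n=\lfloor(u-\sigma)/w\rfloor\ge1$ we have $\gamma(u)-z_{n-1}\in[w,5w]^d$. This proves part 1.

For floor pieces, parts 2 and 3 hold by definition. Consider a trail piece for an interval $[u,u']$ in a gap of level $j$, and recall that its halo lies in $B(\gamma(u'),7w_j)$. If $j\ge J-1$, the base is a support. Otherwise, apply part 1 to the enclosing block of level $j+1$. Finally, every earlier head $s'$ has $t_{s'}\le u$, so $j(s',u')\ge j$, and (7) gives part 3. ∎

**Lemma 9.** *If $C_0$ is large enough, every piece is inactive outside its halo.*

*Proof.* Let $x$ be at $\ell_\infty$ distance $D$ from the box of $\alpha$, where $D$ exceeds the scale of $\alpha$. Follow supports $\alpha=\alpha_0,\alpha_1,\dots$ up to the base, and let $\beta=\alpha_m$ be the first piece whose box contains $x$. Then $m\ge1$.

If $m\ge2$, then $x$ is outside the halo of $\alpha_{m-2}$, whose box contains that of $\alpha$. So $D$ exceeds the scale of $\alpha_{m-2}$. In all cases, the scale of $\beta$ is at most $7^4D$. If $\beta$ belongs to a block of level $j$, this gives
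$$L_j\le C(w_j/C_0)^{p+1}\le C(D/C_0)^{p+1}.$$

That block contains the gap or block of $\alpha$, and the box of $\alpha$ has diameter $O(D)$. The definitions of the functions $A$ therefore give
$$A_\beta(x)-A_\alpha(x)\le C(L_j+D).$$
Since $G_\alpha(x)\ge D^{p+1}$ and $G_\beta(x)=0$,
$$(y_\alpha-T_\alpha)-(y_\beta+T_\beta)\ \ge\ \tfrac34D^{p+1}-\tfrac12-C(D/C_0)^{p+1}-CD .$$
Here $C$ does not depend on $C_0$ or $\kappa$, and $D>C_0$. So the right side is positive for large $C_0$. ∎

**Lemma 10.** *After every round in which the adversary does not resign:*

1. *the current value function $f$ agrees with all answers given so far;*
2. *the overlap is bounded by a constant depending only on $d$;*
3. *no answered query is exposed;*
4. *$f(0)-\inf f\le C\rho N$.*

*Proof.* *Part 1.* By Lemmas 8 and 9, new pieces are inactive at all earlier queries. So $f$ does not change near those queries.

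*Part 2.* An active piece at $x$ has $x$ in its halo. Each gap and each floor has $O(1)$ such pieces.

If a gap of level $j$ contributes, then $\tau(x)$ is within $5w_j$ of that gap. Its neighbouring gaps have length at least $g_{j-1}>5w_j$. Hence $O(1)$ gaps contribute.

If the floor of a block $I$ of level $j<J$ contributes, then $\tau(x)$ is within $5w_{j+1}<g_{j+1}/2$ of $I$. Since $I$ is flanked by gaps of length $g_{j+1}$, the contributing blocks are nested. Let $I$ be the smallest of them and $I'$ its parent. Then $x$ lies in a box of the floor of $I'$.

Every proper ancestor $I''$ of $I'$, other than the top block, starts at least $g_1$ before $I'$. Thus $A_{I''}-A_{I'}\ge3dg_1>2\kappa$, and the pieces of its floor are inactive at $x$. So only the floors of $I$ and $I'$, and the base, can contribute.

*Part 3.* We check that every tip but one is covered.

- The tip of each trail piece except the last is covered by the next trail piece.
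- The tip of a floor cube other than the first is covered by its predecessor on a path of free cubes.
- The tip $\gamma(\sigma)$ of the first cube of a floor is covered by the first trail piece of that block, because $A_I\ge-\ell$ on $B(\gamma(\sigma),1)$.

The base is regular outside $B(0,1)$. On that ball it has $A\ge d+1\ge-\ell+1$, so the first trail piece makes it inactive.

By Lemma 4, all exposed points lie in $B(\gamma(t_s),1)$, where $s$ is the current head. By (7), this ball contains no answered query.

*Part 4.* The base gives $f(0)\le C$. Every piece has $A_\alpha\ge-CL_J$ on its box, so $y_\alpha-T_\alpha\ge-CL_J-C$ everywhere. ∎

### C.3 Estimating the Savings

Fix a deterministic algorithm that makes at most $P$ queries per round. Following [BL22], we say that a round which moves the head from $s$ to $s'$ *saves* $s'-s-1$ steps.

Reaching head $s$ reveals that earlier queries missed the rest of the staircase, so the rest is not conditionally uniform. The next lemma lets us avoid this conditioning.

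**Lemma 11.** *For each $s$ there is a set $X_s$ of at most $P$ points, depending only on the restriction of $\gamma$ to $[0,t_s]$, such that any batch submitted at head $s$ equals $X_s$.*

*Proof.* Take two staircases that agree on $[0,t_s]$ and whose runs both visit head $s$. We show by induction on the rounds that the runs coincide until they reach $s$.

If they coincide so far and the head is below $s$, the same batch is submitted in both. Neither run jumps over $s$, so in neither does the batch hit a time $u\ge t_s$. The times before $t_s$ that it hits are the same in both runs. Hence the new head, the new pieces, and the answers are the same.

The batch at head $s$ is therefore determined by the prefix. Put $X_s=\emptyset$ if no extension of the prefix leads to a batch at head $s$. ∎

**Lemma 12.** *The expected total saving is at most $CNP\rho^{-\theta}$.*

*Proof.* Let $E_j(s,x)$ be the event that $x$, if submitted at head $s$, hits a time $u$ with $j(s,u)=j$.

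If the latest time hit by a batch has $j(s,u)=j$, the head moves no further than the first stop after the enclosing block of level $j$. That round saves at most $b^j$ steps. By Lemma 11, the total saving is at most
$$\sum_{s<N}\ \sum_{x\in X_s}\ \sum_{j=1}^Jb^j\,\mathbf 1[E_j(s,x)].\tag{8}$$

Condition on $\gamma$ up to time $t_s$, and fix $x\in X_s$ and $j$. Any time $u$ witnessing $E_j(s,x)$ belongs to the fixed set
$$\{u\ge t_{s+1}:\ j(s,u)=j,\ |u-\tau(x)|\le5w_j\}.$$
If this set is empty, the event does not occur. Otherwise fix an element $u^*$ of it. Since $\gamma$ is $2$-Lipschitz in $\ell_\infty$, the event implies $\gamma(u^*)\in B(x,27w_j)$.

The interval $[t_s,u^*]$ contains a whole gap of length at least $g_{j-1}$. For $j=1$, take the gap that follows $t_s$. For $j\ge2$, take the last gap of the block of level $j-1$ containing $t_s$. Conditioning on all velocities except the one on this gap gives
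$$\Pr[E_j(s,x)]\le C(w_j/g_{j-1})^{d-1}.$$

The expected contribution of $x$ to (8) is thus at most
$$C\rho^{-\theta}\sum_{j\ge1}b^{\,j\left(1-(d-1)\left(0.9-\frac1{p+1}\right)\right)}\ \le\ C\rho^{-\theta}\sum_{j\ge1}b^{-2j/15}\ \le\ C\rho^{-\theta},$$
where we used $d\ge3$ and $p\ge2$. ∎

*Proof of the lower bounds of Theorems 1 and 2 for $d\ge3$.* Suppose an algorithm solves the normalised problem with $Q$ queries in $k$ rounds, where $k=\infty$ is allowed. Let $k'=\min\{k,Q\}$ and $P=\lceil Q/k'\rceil$.

Apply Corollary 7, discard empty batches, and split the others into batches of size at most $P$. Submit the output as one last query. The resulting algorithm has at most $2k'+1$ rounds.

Choose $J$ minimal with $N=b^J>2(2k'+1)$. Take $\rho=CP^{1/\theta}$, with $C$ large enough for (6) and for the bound of Lemma 12 to be at most $N/2$. Then some staircase has total saving at most $N/2$.

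On this staircase the head advances by at most $2k'+1+N/2<N$, so the adversary never resigns. By Lemma 10, the final family has bounded overlap, its value function agrees with every answer, and the output is not exposed. Corollary 7 therefore forces $C\rho N>cM$. That is,
$$M\le Ck'(Q/k')^{1/\theta},\qquad\text{or equivalently}\qquad Q\ge cM^\theta(k')^{1-\theta}.$$
Since $\theta>1$, the inequality $k'\le k$ gives $Q\ge c\,\epsilon^{-(d-1)}k^{1-\theta}$, and the inequality $k'\le Q$ gives $Q\ge cM$. ∎

## Appendix D. Lower Bound in the Plane

*Proof of the lower bound of Theorem 1 for $d=2$.* Apply Corollary 7, and let $Q$ be the number of queries of the resulting algorithm, counting its output as a query. Put $w=C_1Q^{1/p}$ for a large constant $C_1$.

We use only the base and trail pieces of scale $w$, one for each time interval $[nw,(n+1)w]$. The staircase starts at $0$ with one step of duration $w$, and each step has velocity $v_1=(1,2)$ or $v_2=(2,1)$.

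Call a line *clear* if its $\ell_\infty$ distance from every query received so far exceeds $7w$. Before each new query, the line through the end of the staircase in direction $v_1$ is clear. On receiving the query, the adversary does the following.

1. It extends the staircase along $v_1$ until the line through its end in direction $v_2$ is clear.
2. It extends the staircase along $v_2$ until the line through its end in direction $v_1$ is clear.
3. It answers using the current family.

Each query obstructs $O(1)$ of the possible lines in each direction, and the staircase only moves forwards. So it has $O(Q)$ steps in total.

At $\ell_\infty$ distance $D>w$ from the box of a trail piece, $G\ge D^{p+1}$. The function $A$ of the base exceeds $-\ell$ there by at most
$$C(Qw+D)\le C\bigl(D^{p+1}/C_1^p+D\bigr).$$
For large $C_1$, every trail piece is therefore inactive outside its halo. Each point lies in $O(1)$ halos, so the overlap is bounded.

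New steps run along lines at distance more than $7w$ from all previously answered queries. Their halos avoid those queries, so earlier answers remain valid.

As in Lemma 10, all exposed points lie within distance $1$ of the end of the staircase, so no query is exposed. Also $f(0)-\inf f\le CQw=O(Q^{(p+1)/p})$. Corollary 7 now gives $M=O(Q^{(p+1)/p})$, that is, $Q=\Omega(1/\epsilon)$. ∎
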